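\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\title{The spectral gap of coordinate Hit-and-Run\\ on an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the coordinate Hit-and-Run walk on any convex body $K\subset\R^n$ has relaxation time $O(n^3\rho^2)$. Here $\rho^2$ is the maximum of $\|\diag(a)\,\Sigma\,\diag(a)\|_{\rm op}$ over $a$ in the polar body, and $\Sigma$ is the covariance matrix of $K$. No sandwiching is assumed. If $K$ contains the Euclidean unit ball, then $\rho^2$ is at most the largest variance of a single coordinate. For every symmetric $K$ with $\rho\ge1$, the bound is attained by a body within a factor $3$ of $K\times K\times B_\infty$.

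When $B_\infty\subseteq K\subseteq R\cdot B_\infty$, we also remove the warm start: from any point at distance $\delta$ from the boundary, the walk mixes in $O(n^3R^2\ln(1/\eps)+n^2R^2\ln(R/\delta))$ steps. Sweeping through the coordinates in an arbitrary order costs at most a further factor $n$, and the cyclic order can require this factor.
\end{abstract}

\section{Introduction}

\subsection{Background}
A step of the coordinate Hit-and-Run (CHR) walk on a convex body $K\subset\R^n$ picks a random coordinate direction and moves to a uniform point of the chord in that direction. It is the Gibbs sampler for the uniform distribution $\pi_K$. Write $B_p$ for the unit ball of $\ell_p^n$, and call a distribution $M$-warm if it is at most $M\pi_K$.

The first polynomial mixing bounds are due to Narayanan and Srivastava~\cite{NS} and to Laddha and Vempala~\cite{LV}. The main theorem of~\cite{NS} assumes
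\begin{equation}\label{eq:sandwich}
B_\infty\subseteq K\subseteq R\cdot B_\infty ,
\end{equation}
and states that $\tilde O(n^7R^4M^4/\eps^4)$ steps bring an $M$-warm start within total variation distance $\eps$ of $\pi_K$. That paper asks for the optimal bound, and whether the warm start can be relaxed.

Narayanan, Rajaraman and Srivastava~\cite{NRS} obtained $O(n^9R^2\ln(M/\eps))$, as well as polynomial mixing from a single point. Fernandez~\cite{Fer} reduced the leading term to $n^6R^2$ and allowed any unconditional body in place of the cube. The best bound we know of is that of Kook and Vempala~\cite{KV}: if $B_2\subseteq K$, the spectral gap is $\Omega(1/(n^3C_P))$, where $C_P$ is the Poincar\'e constant of $\pi_K$. This constant is at least the operator norm of the covariance matrix $\Sigma$ of $\pi_K$. Under~\eqref{eq:sandwich} it can be of order $nR^2$, as it is for a cube dragged along its main diagonal. The resulting worst-case bound is $O(n^4R^2\ln(M/\eps))$.

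All of these results choose the coordinates at random. Deterministic orders have been analysed under regularity assumptions on the target~\cite{GDK}, and through a general comparison with the random order that loses a factor $n^2$ in the number of steps~\cite{GM}.

\subsection{Our contribution}
Place the origin at any interior point of $K$. Let $K^\circ=\{a: a\cdot x\le1\text{ for all }x\in K\}$ be the polar body, and let $X\sim\pi_K$. For $p\in\{2,\infty\}$ define
\begin{equation}\label{eq:rho}
\rho_p(K)^2=\max_{a\in K^\circ}\ \max_{d\in B_p}\ \Var\Big(\sum_{j=1}^n a_jd_jX_j\Big).
\end{equation}
Like the walk itself, these quantities are unaffected by rescaling the coordinate axes. A \emph{sweep} is a block of $n$ steps that updates each coordinate once. Its order is fixed in advance, but is otherwise arbitrary and may change from sweep to sweep. Throughout, $c$ and $C$ are positive universal constants, $n\ge2$, and $0<\eps<1/2$.

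\begin{theorem}\label{thm:main}
On every convex body $K\subset\R^n$, the spectral gap of CHR satisfies
\[
\gap(K)\ge\frac{c}{n^3\rho_2(K)^2}.
\]
From an $M$-warm start, the walk is within $\eps$ of $\pi_K$ after $Cn^3\rho_2(K)^2\ln(M/\eps)$ steps. If it is run in sweeps, then $Cn^3\rho_\infty(K)^2\ln(M/\eps)$ sweeps suffice.
\end{theorem}

The following bounds on $\rho_p$ come from looking at the vector $b=(a_jd_j)_j$ in~\eqref{eq:rho}.
\begin{enumerate}
\item[(a)] If $B_p\subseteq K$, then $b\in B_1$, so $\rho_p^2\le\max_j\Var X_j$. Under~\eqref{eq:sandwich}, CHR therefore mixes in $O(n^3R^2\ln(M/\eps))$ steps. This remains true if the inner cube is shrunk to $B_2$ and the outer cube is replaced by the condition $\max_j\Var X_j\le R^2$.
\item[(b)] If $B_1\subseteq K$, then $b\in B_2$ for $p=2$, so $\rho_2^2\le\|\Sigma\|_{\rm op}\le C_P$. This gives the CHR bound of~\cite{KV} with the inner ball shrunk to a cross-polytope. For $K=B_1$ we get a gap of the correct order $1/n$, where~\cite{KV} gives $1/n^2$.
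\item[(c)] If $Q\subseteq K\subseteq y+R\cdot Q$ with $Q$ unconditional, as in~\cite{Fer}, then $b\in Q^\circ$, so $\rho_2\le\rho_\infty\le R$.
\item[(d)] Let $\lambda$ be the least eigenvalue of the correlation matrix of $X$, and put the origin at the centroid. By Fact~\ref{f:kls}, $\Var(b\cdot X)\le\sum_ja_j^2\Sigma_{jj}\le a^T\Sigma a/\lambda\le1/\lambda$ for $p=2$. Hence $\gap(K)\ge c\lambda/n^3$ for every convex body.
\end{enumerate}

The parameter $\rho_2$ is sharp in a stronger sense than the existence of one bad example. Every symmetric body with $\rho_2\ge1$ gives rise to an extremal one.

\begin{theorem}\label{thm:sharp}
Let $K=-K\subset\R^n$ be a convex body with $\rho_2(K)\ge1$. There is a convex body $K'\subset\R^{3n}$ with $K\times K\times B_\infty\subseteq K'\subseteq K\times K\times 3B_\infty$ such that
\[
\rho_2(K')\le C\rho_2(K)\qquad\text{and}\qquad \gap(K')\le\frac{C}{n^3\rho_2(K)^2}.
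\]
\end{theorem}

Our next result dispenses with the warm start.

\begin{theorem}\label{thm:point}
Let $B_2\subseteq K\subseteq R\cdot B_\infty$. Started from any point of $K$ at Euclidean distance at least $\delta>0$ from $\partial K$, CHR is within $\eps$ of $\pi_K$ after
\[
C\big(n^3R^2\ln(1/\eps)+n^2R^2\ln(R/\delta)\big)
\]
steps. If $B_\infty\subseteq K$ and the walk is run in sweeps, the same number of sweeps suffices.
\end{theorem}

Thus a point at distance $Re^{-n}$ from the boundary obeys the same worst-case bound as a $2$-warm start. Both terms are needed, and so is the extra factor $n$ in the cost of sweeps.

\begin{theorem}\label{thm:lower}
In each of the following cases there is a body satisfying~\eqref{eq:sandwich} with the stated property.
\begin{enumerate}
\item[(i)] If $n\ge6$ is a multiple of $3$, $R\ge C$ and $\eps\le c$, then from some $2$-warm start CHR needs $cn^3R^2\ln(1/\eps)$ steps to come within $\eps$ of $\pi_K$.
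\item[(ii)] If $n\ge3$, $R\ge13$ and $\delta\le(16n)^{-2}$, then from some point at distance at least $\delta$ from $\partial K$, CHR needs $cn^2R^2\ln(1/\delta)$ steps to come within $1/4$ of $\pi_K$.
\item[(iii)] If $n\ge6$ is even and $R\ge n^3$, then from some $16$-warm start the walk that repeats the order $1,\dots,n$ needs $cn^4R^2$ steps to come within $1/4$ of $\pi_K$.
\end{enumerate}
\end{theorem}

\subsection{Technical overview and discussion}
We follow Kook and Vempala~\cite{KV} in certifying the gap by vector fields. Given $g$ of mean zero, one looks for a field $V$ that vanishes on $\partial K$, has divergence $g$, and has small diagonal derivatives $\partial_jV_j$. They control the Hilbert--Schmidt norm of the whole Jacobian $DV$, by way of a Poincar\'e inequality weighted by the distance to the boundary.

Our main step is to find the structure of this Jacobian. Let $w$ be a concave function that vanishes on $\partial K$, and normalize the covariance to be the identity. In Section~\ref{sec:field} we construct $V$ so that $DV$ is a rank-one term $U\nabla w^T$ plus a remainder whose norm is \emph{independent of the dimension}. The field comes from a Neumann problem with weight $w^{7/4}$. The exponent must be below $2$ for the Bochner formula to absorb an error term, and above $3/2$ for a Hardy inequality to hold. This use of a weight is in the spirit of Donnelly and Fefferman~\cite{DF}. In Section~\ref{sec:gap} we return to the original axes, where each of the two terms costs $O(n\rho_p)$.

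A point start requires faster contraction for concentrated densities. We obtain it in Section~\ref{sec:small} from a Brenier map, and use it as in the spectral profile method~\cite{GMT}. Transport maps were applied to Gibbs samplers in~\cite{ALZ} and~\cite{Fer}, and the latter also uses the Brenier map to gain a logarithm on small sets. The example in Theorem~\ref{thm:lower}(iii) is related to the quadratic on which Sun and Ye~\cite{SY} showed cyclic coordinate descent to be slow.

We use the recently proved KLS conjecture~\cite{BKL} once, in Lemma~\ref{lem:hardy}. Using Klartag's earlier estimate~\cite{Kla} instead would multiply our upper bounds by at most $C\ln n$.

Some questions remain. Theorem~\ref{thm:main} does not determine the gap of each individual body: the cube has $\rho_2\asymp1$ and gap $1/n$. We do not know whether $\ln(R/\delta)$ can be replaced by $\ln(1/\delta)$ in Theorem~\ref{thm:point}, which matters only when $R>e^n$. For sweeps, our lower bound covers only the leading factor $n^4R^2$, and only for $R\ge n^3$.

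\section{Preliminaries}

\paragraph{Notation.} We write $|\cdot|_p$ for the $\ell_p$ norm, and $|\cdot|$ for the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. Unless another measure is shown, $\int$, $\Var$ and the $L^2$ norm $\|\cdot\|$ refer to the uniform probability measure on the body under discussion. The Jacobian of a field $V$ is $DV=(\partial_kV_i)_{i,k}$.

\subsection{The coordinate Hit-and-Run walk}
Call a function \emph{$j$-free} if it is constant on chords parallel to $e_j$. Let $E_j$ be the orthogonal projection of $L^2(\pi_K)$ onto the $j$-free functions. Updating coordinate $j$ replaces a density $f$, taken with respect to $\pi_K$, by $E_jf$. Define
\[
\D_p(f)=\inf\Big\{\big\|\,|(f-f_1,\dots,f-f_n)|_p\,\big\| \;:\; f_j\in L^2(\pi_K)\text{ is $j$-free for each }j\Big\}.
\]
Then $\D_2(f)^2=\sum_j\|f-E_jf\|^2$, and so
\begin{equation}\label{eq:gap}
\gap(K)=\inf_f\frac{\D_2(f)^2}{n\Var f}.
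\end{equation}
To treat the two walks together, let a \emph{round} mean one step of CHR when $p=2$, and one sweep when $p=\infty$.

\begin{observation}\label{obs:round}
If a round takes the density $f$ to $f'$, then $\|f\|^2-\|f'\|^2\ge\D_p(f)^2/n$.
\end{observation}
\begin{proof}
For $p=2$, convexity gives $\|f'\|^2\le\frac1n\sum_j\|E_jf\|^2=\|f\|^2-\D_2(f)^2/n$.

For $p=\infty$, relabel the coordinates so that the order is $1,\dots,n$. Put $f_0=f$ and $f_j=E_jf_{j-1}$. Each $f_j$ is $j$-free, and $\max_j(f-f_j)^2\le n\sum_j(f_{j-1}-f_j)^2$ pointwise. By Pythagoras' theorem, $\sum_j\|f_{j-1}-f_j\|^2=\|f\|^2-\|f'\|^2$.
\end{proof}

\subsection{Isoperimetry and transport}
We need three results from the literature. More elementary facts are collected in the appendix.

\begin{theorem}[KLS inequality; {\cite[Theorem 1.1]{BKL}}, building on work of Song and Zhang]\label{thm:kls}
If $\mu$ is a log-concave probability measure on $\R^n$, then every locally Lipschitz $v\in L^2(\mu)$ satisfies
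$\Var_\mu v\le C\|\mathrm{Cov}(\mu)\|_{\rm op}\int|\nabla v|^2\,d\mu$.
\end{theorem}

The next statement is the weighted Bochner--Reilly formula with its boundary term dropped. That term is nonnegative by convexity.

\begin{theorem}[see~\cite{KM}]\label{thm:reilly}
Let $L$ be a convex body with smooth boundary. Let $m>0$ and $u$ be smooth on $L$, and suppose that the normal derivative of $u$ vanishes on $\partial L$. Then
\[
\int(\Delta u+\nabla\ln m\cdot\nabla u)^2\,m\ \ge\ \int\big(|\nabla^2u|^2-\nabla u^T(\nabla^2\ln m)\nabla u\big)\,m .
\]
\end{theorem}

\begin{theorem}[Brenier, McCann; see~{\cite[Chapters 2 and 4]{Vil}}]\label{thm:brenier}
Let $S\subset\R^n$ be bounded and of positive volume, and let $L$ be a convex body. There is a convex $\varphi:\R^n\to\R$ such that $\nabla\varphi\in L$ almost everywhere and $\det\nabla^2\varphi=\vol L/\vol S$ almost everywhere on $S$. Here $\nabla^2\varphi$ is the absolutely continuous part of the distributional Hessian. Both it and the singular part are positive semidefinite.
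\end{theorem}

\subsection{Smoothing the body}\label{sec:smooth}
Let $w_0(x)=1-\max_{a\in K^\circ}a\cdot x$. This function is concave, $-\nabla w_0\in K^\circ$ almost everywhere, and $\{w_0\ge\theta\}=(1-\theta)K$ for $0\le\theta<1$.

Call $(L,w)$ a \emph{smooth pair} if $w$ is smooth and concave on $\R^n$, $w(0)\ge1/2$, and $L=\{w\ge0\}$ is bounded. Then $L$ is a convex body with smooth boundary.

Convolving $w_0$ with an even mollifier of small support gives a smooth pair with $-\nabla w\in K^\circ$ everywhere. Jensen's inequality gives $w\le w_0$, so $L\subseteq K$. Also $L\supseteq(1-\sup|w-w_0|)K$. Hence, as the support of the mollifier shrinks, $\vol(K\setminus L)\to0$ and the covariance of $L$ tends to $\Sigma$.

\section{A vector field with prescribed divergence}\label{sec:field}
In this section $(L,w)$ is a smooth pair, and $\pi_L$ has identity covariance and centroid $\bar x$. Fix $t>0$ and put $W=w+t$. No constant depends on $t$.

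\begin{lemma}\label{lem:hardy}
If $v$ is smooth on $L$ and $\int W^{3/2}v=0$, then $\|W^{-1/4}v\|\le Cn\|W^{3/4}\nabla v\|$.
\end{lemma}
\begin{proof}
Since $0\in L$, the field $W^{1/2}v^2x$ has nonnegative outward flux. Therefore
\[
0\le\int\Big(nW^{1/2}v^2+\tfrac12W^{-1/2}(x\cdot\nabla w)v^2+2W^{1/2}v\,x\cdot\nabla v\Big).
\]
Concavity gives $x\cdot\nabla w\le w(x)-w(0)\le W-\frac12$, and Fact~\ref{f:kls} gives $|x|\le2(n+1)$. Hence
\[
\tfrac14\int W^{-1/2}v^2\le Cn\int W^{1/2}|v|\,(|v|+|\nabla v|).
\]
Writing $W^{1/2}=W^{-1/4}W^{3/4}$ and applying Cauchy--Schwarz, we get
\[
\|W^{-1/4}v\|\le Cn\big(\|W^{3/4}v\|+\|W^{3/4}\nabla v\|\big).
\]
The probability measure $\mu\propto W^{3/2}\pi_L$ is log-concave. For a unit vector $e$, Cauchy--Schwarz and Fact~\ref{f:moments} give
\[
\Var_\mu(e\cdot x)\le\frac{(\int W^3)^{1/2}\,\big(\int(e\cdot(x-\bar x))^4\big)^{1/2}}{\int W^{3/2}}\le C.
\]
Theorem~\ref{thm:kls} applied to $\mu$ now gives $\|W^{3/4}v\|\le C\|W^{3/4}\nabla v\|$.
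\end{proof}

\begin{lemma}\label{lem:field}
Let $g$ be smooth on $L$ with $\int g=0$. There is a smooth field $V$ vanishing on $\partial L$ such that
\[
DV=H+U\,\nabla w^T\qquad\text{and}\qquad\dv V=g+\frac tW\,r,
\]
where the matrix field $H$, the vector field $U$ and the function $r$ satisfy
\[
\|H\|\le17\|g\|,\qquad\|U\|\le Cn\|g\|,\qquad\|r\|\le10\|g\|.
\]
\end{lemma}
\begin{proof}
The weight $W$ is smooth and at least $t$ on $L$. By classical elliptic theory, the equation
\begin{equation}\label{eq:neumann}
\dv(W^{7/4}\nabla u)=g
\end{equation}
has a solution $u$, smooth on $L$, whose normal derivative vanishes on $\partial L$. Normalize it by $\int W^{3/2}u=0$, and put
\[
H_0=W^{7/4}\nabla^2u,\qquad U_0=W^{3/4}\nabla u,\qquad N=U_0\cdot\nabla w .
\]
In this notation,~\eqref{eq:neumann} reads $\operatorname{tr}H_0+\frac74N=g$.

Apply Theorem~\ref{thm:reilly} with $m=W^{7/2}$. We have
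\[
\sqrt m\,(\Delta u+\nabla\ln m\cdot\nabla u)=\operatorname{tr}H_0+\tfrac72N=g+\tfrac74N .
\]
Since $w$ is concave, $-\nabla^2\ln m\succeq\frac72W^{-2}\nabla w\nabla w^T$. It follows that
\[
\|H_0\|^2+\tfrac72\|N\|^2\le\big(\|g\|+\tfrac74\|N\|\big)^2 .
\]
Because $\sqrt{7/2}-7/4>1/9$, this yields $\|N\|\le9\|g\|$, and then $\|H_0\|\le17\|g\|$.

Next multiply~\eqref{eq:neumann} by $W^{-1/4}u$ and integrate by parts. With Lemma~\ref{lem:hardy}, we obtain
\[
\|U_0\|^2=\int\big(\tfrac14N-g\big)W^{-1/4}u\le4\|g\|\cdot Cn\|U_0\| .
\]
Thus $\|U_0\|\le Cn\|g\|$.

Finally set $V=wU_0$, which vanishes on $\partial L$. Differentiating gives
\[
DV=\frac wW\,H_0+\Big(1+\frac{3w}{4W}\Big)U_0\nabla w^T .
\]
This defines $H$ and $U$, and their bounds follow from $0\le w\le W$. Taking the trace gives $\dv V=\frac wWg+\frac tWN$, so we may take $r=N-g$.
\end{proof}

The last lemma of this section will let us control the contribution of $H$ by the same parameter as the rank-one term.

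\begin{lemma}\label{lem:hs}
Every $n\times n$ matrix $A$ satisfies $|A|\le2(n+1)\max_{x\in L}|A\nabla w(x)|$.
\end{lemma}
\begin{proof}
By concavity, $w\ge\theta/2$ on $(1-\theta)L$. Hence $\int w\ge\frac12\int_0^1(1-\theta)^n\,d\theta=\frac1{2(n+1)}$. For a unit vector $e$, integration by parts and Cauchy--Schwarz give
\[
\int w=-\int(e\cdot\nabla w)\;e\cdot(x-\bar x)\le\|e\cdot\nabla w\| .
\]
So $|b|\le2(n+1)\|b\cdot\nabla w\|$ for every vector $b$. Square this and sum over the rows of $A$.
\end{proof}

\section{The spectral gap of coordinate Hit-and-Run}\label{sec:gap}

\begin{theorem}\label{thm:poincare}
For every convex body $K$, every $p\in\{2,\infty\}$ and every $f\in L^2(\pi_K)$,
\[
\Var f\le Cn^2\rho_p(K)^2\,\D_p(f)^2 .
\]
\end{theorem}
\begin{proof}
Fix $j$-free functions $f_j\in L^2(\pi_K)$, and let $F=|(f-f_j)_j|_p$. Take a smooth pair $(L,w)$ approximating $K$ as in Section~\ref{sec:smooth}. Let $\Gamma$ be the covariance of $L$, and put
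\[
\rho=\max_{a\in K^\circ,\ d\in B_p}|\Gamma^{1/2}\diag(d)\,a| .
\]
As $L$ tends to $K$, $\rho$ tends to $\rho_p(K)$. It therefore suffices to prove $\Var f\le Cn^2\rho^2\|F\|^2$ on $L$.

Change variables to $y=\Gamma^{-1/2}x$, so that Section~\ref{sec:field} applies. Unmarked derivatives below are taken in $y$. The function $f_j$ is now constant in the direction $b_j=\Gamma^{-1/2}e_j$, and the basis dual to $(b_j)$ is $b_j^*=\Gamma^{1/2}e_j$. For $d\in\R^n$ let
\[
A_d=\sum_jd_j\,b_j^*b_j^T=\Gamma^{1/2}\diag(d)\,\Gamma^{-1/2}.
\]
We have $\nabla w=\Gamma^{1/2}\nabla_xw$ and $-\nabla_xw\in K^\circ$. The definition of $\rho$, followed by Lemma~\ref{lem:hs}, gives
\begin{equation}\label{eq:Ad}
|A_d\nabla w|\le\rho\,|d|_p\ \text{ everywhere},\qquad |A_d|\le2(n+1)\rho\,|d|_p .
\end{equation}

Let $g$ be smooth with mean zero, and take $V$ from Lemma~\ref{lem:field}. The function $h_j=b_j^*\cdot(DV\,b_j)$ is the derivative of $b_j^*\cdot V$ in the direction $b_j$. Since $V$ vanishes on the boundary, $h_j$ integrates to zero on each chord in that direction. Thus $\int f_jh_j=0$. Also $\sum_jh_j=\dv V$. By~\eqref{eq:Ad}, at every point and for every $d$,
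\[
\sum_jd_jh_j=\operatorname{tr}(A_d^TH)+U\cdot A_d\nabla w\le\rho\,|d|_p\big(2(n+1)|H|+|U|\big).
\]
Use this at each point $y$ with $d_j=f(y)-f_j(y)$. We get
\[
\int f\dv V=\int\sum_j(f-f_j)h_j\le Cn\rho\,\|F\|\,\|g\| .
\]
The left side differs from $\int fg$ by at most $10\|g\|\,\|ft/(w+t)\|$. This tends to $0$ as $t\to0$, by dominated convergence. Hence $\int fg\le Cn\rho\|F\|\|g\|$ for all smooth $g$ of mean zero. Such $g$ are dense among the mean-zero functions in $L^2$, and the claim follows.
\end{proof}

\section{Concentrated starting distributions}\label{sec:small}
In this section $p\in\{2,\infty\}$ and $B_p\subseteq K\subseteq R\cdot B_\infty$. Let $q$ be the exponent conjugate to $p$, so that $K^\circ\subseteq B_q$.

\begin{lemma}\label{lem:small}
Let $1/n\le\theta\le1/2$. If $u\in L^2(\pi_K)$ and $\pi_K(u\ne0)\le e^{-3n\theta}$, then $\theta\|u\|\le24R\,\D_p(u)$.
\end{lemma}
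\begin{proof}
We may assume that $S=\{u\ne0\}$ has positive volume. Apply Theorem~\ref{thm:brenier} to $S$ and $(1-\theta)K$, and put $T=\nabla\varphi$. The ratio of volumes is at least $(1-\theta)^ne^{3n\theta}\ge e^{n\theta}$. By the AM--GM inequality, $\operatorname{tr}\nabla^2\varphi\ge n(1+\theta)$ almost everywhere on $S$. Scaling down the diagonal entries of $\nabla^2\varphi$, we obtain bounded functions $\lambda_j\ge0$ with
\[
\sum_j\lambda_j=n(1+\theta)\mathbf 1_S,\qquad\lambda_j\le\partial_jT_j\ \text{ as distributions}.
\]
Let $\chi=\min\{w_0,1/(2n)\}$ on $K$ and $\chi=0$ elsewhere, and define
\[
h_j=\chi\,(\lambda_j-1)+(T_j-x_j)\,\partial_j\chi .
\]
The vector $h=(h_j)_j$ has three properties.

First, $|h|_q\le\frac1{2n}(2+\theta)n+2R\le4R$ almost everywhere, since $|\nabla\chi|_q\le1$.

Second, $\int Gh_j\le0$ for every integrable $j$-free $G\ge0$. For smooth $G$, this is the inequality $\lambda_j-1\le\partial_j(T_j-x_j)$ tested against the nonnegative Lipschitz function $\chi G$. The general case follows by approximation, as $h_j$ is bounded.

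Third, $\sum_jh_j\ge\theta/2$ almost everywhere on $S$. Indeed, the sum there equals $n\theta\chi+(T-x)\cdot\nabla\chi$. Where $w_0>1/(2n)$, this is $\theta/2$. Where $w_0<1/(2n)$, concavity shows that it is at least $w_0(T)-w_0(x)\ge\theta-1/(2n)\ge\theta/2$.

Now let $u_j\in L^2$ be $j$-free, and put $d_j=u-u_j$ and $F=|d|_p$. The three properties give
\[
\frac\theta2\|u\|^2\le\sum_j\int(u^2-u_j^2)h_j=\sum_j\int(2ud_j-d_j^2)h_j\le4R\big(2\|u\|\|F\|+\|F\|^2\big).
\]
If $\|F\|\le\|u\|$, this implies $\theta\|u\|\le24R\|F\|$. Otherwise that inequality is trivial.
\end{proof}

The next lemma turns a point start into a start with a bounded density.

\begin{lemma}\label{lem:burn}
Start the walk at a point $x$ at distance at least $\delta$ from $\partial K$, and run it for $\lceil n\ln(4n/\eps)\rceil$ rounds. The resulting distribution is within $\eps/2$ of an $M$-warm distribution, where
\[
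\ln M\le n\ln(R/\delta)+Cn^2\ln(1/\eps).
\]
\end{lemma}
\begin{proof}
Let $X_t$ be the position after $t$ steps. Let $t_j$ be the first step that updates coordinate $j$, and let $\ell_j$ be the length of the chord used in that step.

Condition on the sequence of coordinates. We claim that the law of $X_t$, weighted by $\prod_{t_j\le t}\ell_j$, is at most Lebesgue measure on the section $K\cap(x+\operatorname{span}\{e_j:t_j\le t\})$. This follows by induction on $t$. A repeated coordinate preserves Lebesgue measure on the section. For a new coordinate, the weighted transition is Lebesgue measure on the chord, and Fubini's theorem applies. Consequently, for all measurable $A\subseteq K$,
\begin{equation}\label{eq:dom}
\E\Big[\mathbf 1\{\max_jt_j\le t,\ X_t\in A\}\prod_j\ell_j\Big]\le\vol A .
\end{equation}

Write $X_t=\xi_tX_{t-1}+(1-\xi_t)z_t$, where $z_t$ is the end of the chord towards which the walk moves. The $\xi_t$ are independent and uniform on $(0,1)$, and they are independent of the sequence of coordinates. The distance to $\partial K$ is concave on $K$, so at $X_t$ it is at least $\delta e^{-S_t}$, where $S_t=\sum_{i\le t}\ln(1/\xi_i)$. Hence
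\[
\prod_j\ell_j\ge(2\delta)^ne^{-Z},\qquad\text{where } Z=\sum_jS_{t_j}.
\]
For CHR, each $S_{t_j}$ is exponential with mean $n$. For sweeps, $S_{t_j}\le S_n$. In both cases $\E e^{S_{t_j}/(2n)}\le2$, and by convexity $\E e^{Z/(2n^2)}\le2$.

Put $Z_0=2n^2\ln(8/\eps)$. Consider the event that every coordinate is updated in the given rounds and $Z\le Z_0$. Each requirement fails with probability at most $\eps/4$. By~\eqref{eq:dom} and $\vol K\le(2R)^n$, the final position conditioned on this event is $M$-warm with $M=2(R/\delta)^ne^{Z_0}$.
\end{proof}

\section{Mixing time of coordinate Hit-and-Run}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on the gap follows from~\eqref{eq:gap} and Theorem~\ref{thm:poincare}. By Observation~\ref{obs:round} and the same theorem, each round multiplies the variance of the density by at most $1-c/(n^3\rho_p^2)$. An $M$-warm density has variance at most $M$. A distribution with density $f$ is within $\frac12\sqrt{\Var f}$ of $\pi_K$ in total variation. So $Cn^3\rho_p^2\ln(M/\eps)$ rounds suffice.
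\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
By Lemma~\ref{lem:burn}, it is enough to bring an $M$-warm start within $\eps/2$ of $\pi_K$, with $M$ as in that lemma. Let $f$ be the current density and $y=\ln\|f\|^2$. Initially $y\le\ln M$.

Suppose $y\ge6$, and let $u=(f-e^y/4)_+$. Since $u^2\ge f^2-e^yf/2$, we have $\|u\|^2\ge\|f\|^2/2$. Markov's inequality gives $\pi_K(u\neq0)\le4e^{-y}\le e^{-y/2}$. Truncating the $f_j$ in the same way shows that $\D_p(u)\le\D_p(f)$. Apply Lemma~\ref{lem:small} with $\theta=\min\{1/2,y/(6n)\}$, and then Observation~\ref{obs:round}. One round replaces $y$ by
\[
y'\le y-\frac{c\min\{1,y/n\}^2}{nR^2}.
\]
After $O(1+nR^2\ln M)$ rounds, therefore, $y\le\max\{n,6\}$. While $6\le y\le n$, each round increases $1/y$ by at least $c/(n^3R^2)$. So $O(n^3R^2)$ more rounds give $y\le6$.

Since $\rho_p\le R$, the variance contraction in the previous proof finishes in $O(n^3R^2\ln(1/\eps))$ further rounds. Substituting the bound on $\ln M$ gives the theorem.
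\end{proof}

\section{Lower bounds}

\subsection{Sharpness of the spectral gap}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a\in K^\circ$ and $d\in B_2$ attain $\rho=\rho_2(K)$. For $(x,x',z)\in K\times K\times\R^n$, put $s=a\cdot(x-x')$ and $\tau=3-|z|_\infty$. Define
\[
K'=\{(x,x',z)\in K\times K\times\R^n:\ |s|\le\tau\}.
\]
This set is convex, and the stated inclusions hold because $|s|\le2$.

Under $\pi_{K'}$, the law of $(x,x')$ is $\pi_K\otimes\pi_K$ reweighted by $h(s)=(3-|s|)_+^n$. In this paragraph $\E$ refers to $\pi_K\otimes\pi_K$. Let $v$ be a linear function of $(x,x')$ that is uncorrelated with $s$. By Fact~\ref{f:plane},
\[
\E[v^2\mathbf 1_{|s|\le r}]\asymp\E v^2\cdot\Prob(|s|\le r)\qquad\text{for all }r>0 .
\]
Since $h$ is a mixture of these indicators, the reweighting changes the variance of $v$ by at most a constant factor. It does not increase the variance of $s$, since $h$ decreases in $|s|$. Every linear function of $(x,x')$ has the form $\alpha s+v$, so its variance grows by at most a constant factor.

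The polar of $K'$ lies in the convex hull of $K^\circ$, $K^\circ$ and $B_1$, placed in the three blocks of coordinates. The variance in~\eqref{eq:rho} is convex in $a$. Hence $\rho_2(K')\le\max\{C\rho,3\}\le C\rho$.

Now take $\phi=\sum_ja_jd_j(x_j+x_j')$. Exchanging $x$ and $x'$ shows that $\phi$ is uncorrelated with $s$, so its variance under $\pi_{K'}$ is at least $c\rho^2$. On a chord of $K'$ in the direction of $x_j$ or $x'_j$, the function $s$ varies by at most $2\tau$, and so $\phi$ varies by at most $2\tau|d_j|$. Thus $\D_2(\phi)^2\le2\int\tau^2\,d\pi_{K'}$.

The density of $\tau$ is proportional to $(3-\tau)^{n-1}G(\tau)$, where $G(r)=(\pi_K\otimes\pi_K)(|s|\le r)$. The law of $s$ is even and unimodal, so $G(r)/r$ is nonincreasing. Fact~\ref{f:beta} gives $\D_2(\phi)^2\le C/n^2$, and~\eqref{eq:gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
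Apply the construction above to $K=\{x\in[-R,R]^{n/3}:|x_1-x_2|\le2\}$. The body $K'\subset\R^n$ satisfies~\eqref{eq:sandwich}. Under $\pi_K$, the density of $x_1$ is within a factor $2$ of uniform on $[-R,R]$. Taking $a=(e_1-e_2)/2$ and $d=e_1$ in~\eqref{eq:rho} therefore shows that $\rho_2(K)\ge cR$.

The test function $\phi$ of the previous proof thus has mean zero, $\|\phi\|\ge cR$, and Rayleigh quotient $\gamma\le C/(n^3R^2)\le1/2$. Also $|\phi|\le2R$, since $K^\circ\subseteq B_1$. Start from the $2$-warm density $1+\phi/(2R)$. The operator $P=\frac1n\sum_jE_j$ is positive semidefinite, so Jensen's inequality gives $\int\phi P^k\phi\ge(1-\gamma)^k\|\phi\|^2$. The total variation distance after $k$ steps is then
\[
\frac1{4R}\int|P^k\phi|\ge\frac1{8R^2}\int\phi P^k\phi\ge c\,e^{-2\gamma k}.\qedhere
\]
\end{proof}

\subsection{Starting near the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
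Let $m=n-2$ and $r=13/R\le1$. In coordinates $(x_1,x_2,z_1,\dots,z_m)$, put
\[
s=x_1-x_2,\qquad v=x_1+x_2,\qquad\bar z=\tfrac1m\textstyle\sum_iz_i,\qquad h=rx_2-s-\bar z .
\]
Let $\mathcal C$ be the cone on which $s$, $h$ and all the $z_i$ are nonnegative, and let $K=\mathcal C\cap[0,R]^n$. The point $o=(10R/13+2,\,10R/13,\,1,\dots,1)$ satisfies $o+B_\infty\subseteq K\subseteq o+R\cdot B_\infty$. We start at $\delta o$. Since $0\in K$, this point is at distance at least $\delta$ from $\partial K$.

The coordinate chords of $\mathcal C$ through a given point are
\[
[x_1-s,\ x_1+h],\qquad[x_2-h/(1+r),\ x_2+s],\qquad[0,\ z_i+mh].
\]
On $A=\mathcal C\cap\{v\le R/n\}$ these intervals lie in $[0,R/2]$, so they are also the chords of $K$. Moreover $2A\subseteq K$, so $\pi_K(A)\le2^{-n}\le1/4$.

Let $\Phi=v-r\bar z/m$. From $\bar z\le rv/2$ we get $\Phi\ge v/2$ and $\bar z\le r\Phi$. From a point of $A$, the expected change of $\Phi$ in one step is
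\[
\frac1n\Big(\frac{h-s}2+\frac{s-h/(1+r)}2-\frac rm\cdot\frac{mh-\bar z}2\Big)\le\frac{r\bar z}{2mn}\le\lambda\Phi,\qquad\text{where }\lambda=\frac{r^2}{2mn}.
\]
The walk lies in $A$ as long as $\Phi\le R/(2n)$. Hence $e^{-\lambda k}\Phi(X_k)$, stopped when $\Phi$ first exceeds $R/(2n)$, is a nonnegative supermartingale. Its initial value is at most $2\delta R$.

The probability of stopping within $k$ steps is therefore at most $4n\delta e^{\lambda k}\le\frac14\sqrt\delta\,e^{\lambda k}$. For $k\le\ln(1/\delta)/(2\lambda)$, the walk is in $A$ with probability at least $3/4$, and its distance from $\pi_K$ is at least $1/2$.
\end{proof}

\subsection{The cyclic order}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $m=n/2$ and $b=R/3\ge2m^3$. The coordinates, in order, are $y_1,\dots,y_m,z_1,\dots,z_m$. With $\omega=e^{2\pi i/m}$, put
\[
s=\frac1m\sum_jy_j,\qquad\hat y=\frac1m\sum_j\omega^jy_j\in\mathbb C,\qquad\tau=3-|z|_\infty .
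\]
Let $Q$ be the orthogonal projection of $\R^m$ onto $\{\hat y=0\}$. Then $(Qy)_j=y_j-2\operatorname{Re}(\omega^{-j}\hat y)$, and $s$ depends only on $Qy$. Let $K$ be the closure of
\[
\Big\{(y,z):\ \tau>0,\quad\Psi:=\frac{s^2}\tau+\frac{|Qy|^2}{b^2}\le1,\quad|\hat y|\le b\Big\}.
\]
This set is convex, because $s^2/\tau$ is jointly convex and decreasing in $\tau$, and $\tau$ is concave. On $B_\infty$ we have $\Psi\le\frac12+m/b^2\le1$ and $|\hat y|\le1$. On $K$ we have $|y_j|\le3b$ and $|z_j|\le3$. So~\eqref{eq:sandwich} holds.

Under $\pi_K$, the variable $\hat y$ is uniform on a disc and independent of $(Qy,z)$. Start from $\pi_K$ conditioned on $|\hat y|\le b/4$, which is $16$-warm. We first run the walk in the infinite cylinder obtained by dropping the constraint on $\hat y$. There $(Qy,z)$ remains uniform on the cross-section at all times.

Given $z$, the vector $Qy$ is uniform on a centred $(m-2)$-dimensional ellipsoid on which $s^2\le\tau$. Hence $\E[s^2\mid z]\le\tau/m$. The volume of this ellipsoid is proportional to $(1+b^2/(m\tau))^{-1/2}$, so Fact~\ref{f:beta} applies. At all times, therefore,
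\begin{equation}\label{eq:mom}
\E\tau^2\le C/m^2,\qquad\E s^2\le C/m^2,\qquad|s|\le\sqrt3 .
\end{equation}

Number the updates of the $y$-coordinates by $t=1,2,\dots$. Update $t$ changes the coordinate $j\equiv t\pmod m$, by the amount $m(s_t-s_{t-1})$. Summation by parts gives
\begin{equation}\label{eq:parts}
\hat y_N-\hat y_0=\sum_{t=1}^N\omega^t(s_t-s_{t-1})=(1-\omega)\sum_{t=1}^N\omega^ts_t+\omega^{N+1}s_N-\omega s_0 .
\end{equation}
The factor $|1-\omega|\le2\pi/m$ is the source of the slowdown.

Write $s_t=\xi_t-\eta_t$, where $\xi_t$ and $\eta_t$ are the values just after update $t$ of
\[
\frac{m\tau}2\,\frac{\partial\Psi}{\partial y_j}=s+\frac{m\tau}{b^2}(Qy)_j\qquad\text{and}\qquad\frac{m\tau}{b^2}(Qy)_j .
\]
Along the chord, $\Psi$ is a quadratic with equal values at the two ends. So the $\xi_t$ are martingale differences. As a function of $y_j$, the slope of $\xi_t$ is positive and at most $2/m$, which is twice that of $s$. Thus $\E\xi_t^2\le4\E s_t^2\le C/m^2$. By Doob's inequality, over $k$ sweeps,
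\[
\E\max_{N\le km}\Big|(1-\omega)\sum_{t\le N}\omega^t\xi_t\Big|\le C\sqrt{k/m^3}.
\]

To bound the terms $\eta_t$, consider one sweep, and let $\Delta_l$ be the change it makes to $y_l$. The value of $\tau$ is constant during the $y$-updates of this sweep. At its start, $\sum_j\omega^j(Qy)_j=0$. Since $\sum_j|Q_{jl}|\le3$, the sum over the sweep satisfies
\[
\Big|\sum_t\omega^t\eta_t\Big|=\frac{m\tau}{b^2}\Big|\sum_{l\le j}\omega^jQ_{jl}\Delta_l\Big|\le\frac{3m^2\tau}{b^2}\sum_t|s_t-s_{t-1}| .
\]
By~\eqref{eq:mom} and Cauchy--Schwarz, its expectation is at most $Cm/b^2$. After multiplication by $|1-\omega|$, the expected total over $k$ sweeps is at most $Ck/b^2$.

Take $k\le c_0m^3b^2$, with $c_0$ a small constant. The two expectations are at most $C\sqrt{c_0}\,b$ and $Cc_0m^3\le Cc_0b$. The last two terms of~\eqref{eq:parts} contribute at most $2\sqrt3\le b/8$. By Markov's inequality, with probability at least $3/4$ we have $|\hat y|\le b/2$ at the end of each of the first $k$ sweeps.

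On this event, every chord used lies in $\{|\hat y|\le b/2+2\sqrt3\,m\}\subset\{|\hat y|<b\}$. So the walk in $K$ can be coupled to agree with the walk in the cylinder on this event. Since $\pi_K(|\hat y|\le b/2)=1/4$, the distance from $\pi_K$ after $k$ sweeps is at least $1/2$. Each sweep takes $n$ steps, and the claim follows.
\end{proof}

\appendix
\section{Some standard inequalities}

\begin{fact}[{\cite[Theorem 4.1]{KLS}}]\label{f:kls}
A convex body $L\subset\R^n$ with identity covariance and centroid $\bar x$ satisfies $B_2\subseteq L-\bar x\subseteq(n+1)B_2$.
\end{fact}

\begin{fact}[Berwald~\cite{Ber}; Borell, see~{\cite[Section 5]{LoV}}]\label{f:moments}
For the uniform distribution on a convex body, every concave $W\ge0$ satisfies $\int W^3\le6(\int W)^3$, and every affine function $v$ satisfies $\int v^4\le C(\int v^2)^2$.
\end{fact}

\begin{fact}[see~{\cite[Section 5]{LoV}}]\label{f:plane}
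An even log-concave probability density $\psi$ on $\R^2$ with identity covariance satisfies $c\,\mathbf 1_{|y|\le c}\le\psi(y)\le Ce^{-c|y|}$. In particular, if $(s,v)$ has density $\psi$, then $\Prob(|s|\le r)$ and $\E[v^2\mathbf 1_{|s|\le r}]$ are both of order $\min\{r,1\}$.
\end{fact}

\begin{fact}\label{f:beta}
Let $\tau$ have density proportional to $(3-\tau)^{m-1}G(\tau)$ on $(0,3)$, where $G(\tau)/\tau$ is nonincreasing. Then $\E\tau^2\le54/m^2$.
\end{fact}
\begin{proof}
The density of $\tau/3$ with respect to the $\mathrm{Beta}(2,m)$ distribution is nonincreasing. So $\tau/3$ is stochastically dominated by that distribution, whose second moment is $6/((m+2)(m+3))$.
\end{proof}

\end{document}
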